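\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem*{lemA}{Lemma A}

\newcommand{\vs}{\vspace{3mm}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\ES}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\s}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\x}{\times}
\newcommand{\rar}{\longrightarrow}
\newcommand{\bcs}{\mathbin{\natural}}
\newcommand{\Spc}{\mathsf{Spc}}
\newcommand{\Sp}{\mathsf{Sp}^{\ge 0}}
\newcommand{\Alg}{\mathsf{Alg}}
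\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\Dif}{\mathrm{Diff}_\partial}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Uniqueness of natural infinite loop space structures\\ on stable moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wahl proved that the surface operad and the surface cobordism category give the same infinite loop space structure on $\Z\x B\Ga_\infty^+$. We extend this to all algebras over all operads with homological stability, and show that the space of natural infinite loop space structures on their group completions is contractible. The grouplike algebras turn out to be the connective spectra under one fixed spectrum. For manifolds of even dimension, this identifies the operadic structure with that of the Madsen--Tillmann spectrum, answering a question of Basterra, Bobkova, Ponto, Tillmann and Yeakel. We also prove that the operad of connected sums of $S^p\x S^q$ has homological stability for $p<q\le 2p-2$. This gives Tillmann's two structures, and their equivalence, in every dimension $d\ge 2$ other than $3$ and $5$.
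\end{abstract}

\section{Introduction}

Let $W_{g,1}=W^{p,q}_{g,1}$ be the connected sum of $g$ copies of $S^p\x S^q$ with an open disc removed. Boundary connected sum makes $\coprod_{g}B\Dif(W_{g,1})$ into a monoid. For $p=q=1$ its group completion is $\Z\x B\Ga^+_\infty$, where $\Ga_\infty$ is the stable mapping class group. Tillmann gave this space two infinite loop space structures, one from disjoint union in a cobordism category \cite{T1} and one from an operad of surfaces \cite{T}. Wahl \cite{W} proved that the two spectra are equivalent.

Basterra, Bobkova, Ponto, Tillmann and Yeakel \cite{BBPTY} extended the operadic construction to \emph{operads with homological stability}; see \cite{BKR,KK} for coloured and $\infty$-categorical versions. Their main examples come from the manifolds $W^{n,n}_{g,1}$, and they left two problems open.

The first is the analogue of Wahl's theorem. By \cite{GRW14,GRW17}, a component of the group completion for $p=q$ is the space $\Om^\infty_0MT\te$ of a Thom spectrum. They ask whether this identification respects the infinite loop space structures when $2n>2$ \cite[Section 7]{BBPTY}.

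The second is the odd-dimensional case. Perlmutter \cite{Pe} proved stability in the genus for $p<q<2p-2$, but the operadic method needs stability under closing boundary components, which was not available \cite[Introduction]{BBPTY}. Hebestreit and Perlmutter \cite{HP} obtained an infinite loop space by another method in dimension $2n+1$, for $n\ge4$ and $n\ne 7$. They stabilize by all $(n-1)$-connected $n$-parallelizable manifolds, and their theorem does not cover the monoid of the $W^{n,n+1}_{g,1}$; see \cite[Section 1.3]{ER}.

We solve the first problem, and the second in all odd dimensions $\ge 7$. The first follows from a theorem which compares all natural infinite loop space structures at once.

\vs

We need some notation for the statements. Let $\OO$ be an operad in spaces with a \emph{multiplication}: a unit $u\in\OO(0)$ and a product $\mu\in\OO(2)$ which is unital, associative and commutative in $\pi_0\OO$. Put $A=\pi_0\OO(0)$. We say that $\OO$ has \emph{homological stability} if inserting $u$ in all inputs gives isomorphisms
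\[H_*(\OO(n))[A^{-1}]\rar H_*(\OO(0))[A^{-1}]\qquad (n\ge 0).\]
The \emph{cobordism category} $\ES$ of $\OO$ is its symmetric monoidal envelope, and $K$ is the connective spectrum of $\Om B\ES$. To an $\OO$-algebra $X$ we associate two spectra: Tillmann's spectrum $E(X)$, and a spectrum $F(X)$ built from the category $\ES$ with labels in $X$. They come with natural maps $\phi:X\to\Om^\infty E(X)$ and $\psi:X\to\Om^\infty F(X)$, and $F(\OO(0))=K$.

\begin{thm}\label{main}
Let $\OO$ be an operad with a multiplication. The map $\psi$ is a group completion for every $\OO$-algebra if and only if $\OO$ has homological stability. In that case:
\begin{enumerate}
\item There is a natural equivalence of spectra $E(X)\simeq F(X)$ taking $\phi$ to $\psi$.
\item The functors $L$ from $\OO$-algebras to connective spectra, equipped with a natural group completion $X\to\Om^\infty L(X)$, form a contractible space.
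\item $F$ is an equivalence from the $\infty$-category of grouplike $\OO$-algebras to that of connective spectra under $K$.
\end{enumerate}
\end{thm}

Wahl's equivalence of spectra is the case of (1) in which $\OO$ is the surface operad and $X=\OO(0)$. Part (2) is an analogue of the uniqueness theorem of May and Thomason \cite{MayT}. For surfaces, $K$ is the connective cover of $MTSO(2)$ \cite{MT,MW}. So by (3), a grouplike algebra over the surface operad is the same thing as a connective spectrum with a map from this cover.

Let $\te$ be the $p$-connected cover of $BO(p+q)$, and let $\W^{p,q}$ be the operad of the $\te$-manifolds $W_{g,1}^{p,q}$ with discs removed.

\begin{thm}\label{manifolds}
Suppose that $p=q\ge1$ or that $p<q\le 2p-2$.
\begin{enumerate}
\item The operad $\W^{p,q}$ has homological stability. Hence the group completion of $\coprod_g B\Dif(W^{p,q}_{g,1})$ is an infinite loop space, and the operad and its cobordism category give the same structure on it.
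\item The Pontryagin--Thom map from this group completion to $\Om^\infty MT\te$ is an infinite loop map. For $p=q$ it is an equivalence of infinite loop spaces on identity components.
\end{enumerate}
\end{thm}

For $p=q$ the stability in (1) is \cite[Theorem 7.4]{BBPTY}, which rests on \cite{Ha,GRW17}; we prove it for $p<q$. Part (2) also holds for the other tangential structures of \cite{BBPTY} (Proposition \ref{thom}). Our argument does not reach dimensions 3 and 5, and we do not identify $K$ when $p<q$. For $q=p+1$ the Pontryagin--Thom map is known not to be an equivalence \cite{Eb}.

\vs

Section \ref{locsec} contains a general result on diagrams of spaces. The spectra $E(X)$ and $F(X)$ are constructed in Sections \ref{opsec} and \ref{cobsec}, and the proof of Theorem \ref{main} is completed in Section \ref{comp}. Section \ref{mfdsec} proves Theorem \ref{manifolds}, using a contractibility criterion from the appendix.

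\vs

We work with $\infty$-categories \cite{HTT,HA}, so limits and colimits are homotopy limits and colimits. We write $\Spc$, $\Sp$ and $\Alg$ for spaces, connective spectra and $\OO$-algebras. Homology has integer coefficients.

\section{Localization of diagrams}\label{locsec}

The following is a variant of the generalized group completion theorem of \cite{MS,T1}. It needs neither a telescope nor a finiteness assumption.

Let $\C$ be a small $\infty$-category, $c$ an object, $A$ a commutative monoid and $A\to\pi_0\C(c,c)$ a homomorphism. For a diagram $\Phi:\C\to\Spc$, put
\[h(\Phi)=H_*(\Phi(c))[A^{-1}].\]

\begin{prop}\label{loc}
Suppose that every morphism $x\to y$ of $\C$ induces an isomorphism $h(\C(y,-))\to h(\C(x,-))$. Then for every $\Phi$, the inclusion of $\Phi(c)$ in the homotopy fibre induces an isomorphism
\[h(\Phi)\rar H_*\big(\hofib_c(\hocolim\Phi\to B\C)\big).\]
\end{prop}

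\begin{proof}
Let $J$ be the set of maps $\C(y,-)\to\C(x,-)$ induced by morphisms of $\C$. A diagram is $J$-local exactly when it inverts all morphisms, that is, when it factors through $r:\C\to B\C$. So the $J$-localization of $\Phi$ is the unit $\Phi\to r^*r_!\Phi$, where $r_!$ is left Kan extension. By \cite[Proposition 5.5.4.15]{HTT}, this map lies in the smallest class which contains $J$ and is closed under cobase change, colimits and two-out-of-three.

Localization at $A$ is exact. Hence $h$ takes pushouts to Mayer--Vietoris sequences and coproducts to direct sums. As all colimits are built from pushouts and coproducts, the $h$-isomorphisms have the three closure properties. They include $J$, so $h(\Phi)\cong h(r^*r_!\Phi)$.

Under $\Fun(B\C,\Spc)\simeq\Spc_{/B\C}$, the functor $r_!\Phi$ corresponds to $\hocolim\Phi\to B\C$. Its value at $c$ is therefore the homotopy fibre, and $A$ acts on it by equivalences.
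\end{proof}

\section{Operads with homological stability}\label{opsec}

\subsection{Multiplications and group completions}

Let $\OO$ have a multiplication $(u,\mu)$. Every algebra is then a homotopy associative and homotopy commutative $H$-space, based at $u$. It is \emph{grouplike} if its monoid of components is a group. The initial algebra is $\OO(0)$. The rule $a\mapsto\mu(a,-)$ is a homomorphism $A\to\pi_0\OO(1)$, and composition with these operations is the action on $H_*(\OO(n))$ used in the introduction.

Every operad satisfying \cite[Definition 1.1]{BBPTY} has homological stability in our sense. We do not need the grading or the map from an $A_\infty$-operad which are assumed there.

An $H$-map $X\to Y$ is a \emph{group completion} if $Y$ is grouplike and the map $H_*(X)[(\pi_0X)^{-1}]\to H_*(Y)$ is an isomorphism. The components of a grouplike $H$-space are simple, so Whitehead's theorem has two consequences. A group completion of a grouplike space is an equivalence. An $H$-map under $X$ between two group completions of $X$ is an equivalence.

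\subsection{Infinite loop space structure}\label{tillsec}

Let $\Ga$ be the Barratt--Eccles operad \cite{BE}. Choose a simplicial model of $\OO$ with free symmetric group actions and a map $\pi:\OO\to\Ga$; taking the product with $\Ga$ achieves both. The strict algebras over it model $\Alg$ \cite[Section 7]{PS}. Let $M$ be the associated monad on pointed spaces, so that $M(*)=\OO(0)$, and write $\G$ for the group completion of a monoid.

The spectrum $E(X)$ of \cite{T,BBPTY} has spaces
\[E(X)^i=\big|\G\Ga\big(S^i\wedge M^\bullet(\OO(0)\x X)\big)\big|.\]
This is the form given in \cite[Section 3.2]{W}, without the auxiliary basepoint added there. The map $\phi$ sends $x$ to the $0$-simplex $(u,x)$.

Let $I:\Alg\to\Sp$ be the left adjoint of $V\mapsto\pi^*\Om^\infty V$.

\begin{prop}\label{till}
There is a natural equivalence $E(X)\simeq I(\OO(0)\x X)$, under which $\phi$ is the restriction to $\{u\}\x X$ of the unit of the adjunction.
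\end{prop}

\begin{proof}
The functor $I$ is the left adjoint $\pi_!$ of $\pi^*$, followed by the functor which takes an $E_\infty$-space to its spectrum. An algebra $Y$ is the colimit of its bar resolution $M^{\bullet+1}Y$, and $\pi_!MZ=\Ga Z$. So $\pi_!Y=|\Ga M^\bullet Y|$, and the unit includes $Y$ in the $0$-simplices. The spectrum of $\Ga Z$ has spaces $\G\Ga(S^i\wedge Z)$ \cite{BE}, and passing to spectra preserves colimits. Now take $Y=\OO(0)\x X$.
\end{proof}

\section{The cobordism category}\label{cobsec}

The category $\ES$ has the natural numbers as objects, and
\[\ES(n,m)=\coprod_{f:\{1,\dots,n\}\to\{1,\dots,m\}}\ \prod_{i=1}^m\OO(f^{-1}(i)).\]
It is symmetric monoidal under disjoint union. For the surface operad it is the category of \cite[Section 4]{W}. The morphisms $(u,\dots,u):0\to n$ show that $B\ES$ is connected, so $B\ES=\Om^\infty\Si K$ for a connective spectrum $K$.

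An algebra $X$ gives a symmetric monoidal functor $n\mapsto X^n$ on $\ES$. Let $\ES_X\to\ES$ be its category of elements, so that $B\ES_X=\hocolim_{n\in\ES}X^n$ is an $E_\infty$-space over $B\ES$. Define
\[F(X)=\hofib\big(\text{spectrum of }B\ES_X\rar\Si K\big).\]
This is a connective spectrum under $K$. The space $X$ maps to the homotopy fibre of $B\ES_X\to B\ES$ over $1$. We always identify the fibres over $0$ and $1$ by the path $u:0\to1$. This defines $\psi:X\to\Om^\infty F(X)$.

\subsection{An adjunction}

Homological stability is not needed for the next statement.

\begin{prop}\label{adj}
The functor $F:\Alg\to\Sp_{K/}$ has a right adjoint $R$ with the following properties.
\begin{enumerate}
\item $R(V)$ is naturally $\Om^\infty V$ as a pointed space, its product is homotopic to the loop sum, and the unit of the adjunction is $\psi$.
\item If $K\to V$ is the zero map, then $R(V)=\pi^*\Om^\infty V$. Hence $I(X)=F(X)/K$.
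\item $F(\OO(0))=K$, and $\psi$ sends $a\in\OO(0)$ to the loop $0\xrightarrow{a}1\xleftarrow{u}0$ in $B\ES$.
\end{enumerate}
\end{prop}

\begin{proof}
We use two standard facts. First, straightening and \cite[Proposition 2.4.2.5]{HA} identify $\Alg$ with the full subcategory of $\infty$-operads over $\OO$ on the left fibrations $\OO_X\to\OO$. Second, the envelope of an $\infty$-operad is its category of active morphisms, and it is left adjoint to the forgetful functor from symmetric monoidal $\infty$-categories \cite[Section 2.2.4]{HA}. In particular the envelope of $\OO_X$ is $\ES_X$.

Regard $E_\infty$-spaces as symmetric monoidal $\infty$-groupoids, and so as operads. There is then a map of operads $\OO\to B\ES$. If $Y$ is an $E_\infty$-space over $B\ES$, the pullback $\OO\x_{B\ES}Y\to\OO$ is a left fibration. It corresponds to an algebra structure on the fibre $Y_1$ over $1$, and
\[\Map_{\Alg}(X,Y_1)\simeq\Map_{/B\ES}(\OO_X,Y)\simeq\Map^\otimes_{/B\ES}(\ES_X,Y)\simeq\Map^\otimes_{/B\ES}(B\ES_X,Y).\]
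The unit of this adjunction is the inclusion of $X$ in the homotopy fibre. Compose it with group completion, and with the equivalence $\Sp_{/\Si K}\simeq\Sp_{K/}$ given by fibre and cofibre. This gives the adjunction between $F$ and $R$, with unit $\psi$.

An operation in $\OO(n)$ acts on $Y_1$ by the sum $Y_1^n\to Y_n$, followed by transport along the path $n\to 1$ which it defines. So $u$ corresponds to $0\in Y_0$. The product $\mu$ corresponds to the sum of $Y_0$, followed by transport around the loop formed by $\mu(u,u)$ and $u$. This loop is nullhomotopic, which proves (1).

The zero map $K\to V$ corresponds to $Y=\Om^\infty V\x B\ES$, whose pullback is $\OO\x\Om^\infty V$. This gives the first part of (2), and the second follows by taking left adjoints. For (3), $\ES_{\OO(0)}$ is the category of objects under $0$. It is contractible, and its fibre $\ES(0,1)$ maps to the space of paths from $0$ to $1$ in the evident way.
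\end{proof}

The map in (3) is the one used in \cite[Proposition 4.1]{W}.

\subsection{Group completion}

\begin{thm}\label{gc}
If $\OO$ has homological stability, then $\psi:X\to\Om^\infty F(X)$ is a group completion for every algebra $X$.
\end{thm}

\begin{proof}
Put $h_n=H_*(\ES(n,1))[A^{-1}]=H_*(\OO(n))[A^{-1}]$. We first show that every morphism $f:n\to m$ of $\ES$ induces an isomorphism $f^*:h_m\to h_n$.

Let $\mu_m\in\OO(m)$ be an iterated product, and define $s:\OO(0)\to\OO(m)$ by $s(x)=\mu(x,\mu_m)$. By associativity, $s$ commutes up to homotopy with the action of $A$. For $\underline a=(a_1,\dots,a_m):0\to m$, the composite $\underline a^*s$ is multiplication by $a_1\cdots a_m$, which is invertible on $h_0$. Taking $\underline a=(u,\dots,u)$ and using stability, we see that $s:h_0\to h_m$ is an isomorphism. Hence every morphism out of $0$ induces an isomorphism. Precomposing $f$ with such a morphism shows that $f^*$ is an isomorphism too.

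Let $Y=B\ES_X$, with fibre $Y_0$. The map $X\to Y_0$ is an $H$-map by the proof of Proposition \ref{adj}. Proposition \ref{loc}, applied to $n\mapsto X^n$, shows that it induces an isomorphism $H_*(X)[A^{-1}]\cong H_*(Y_0)$. By the group completion theorem \cite{MS}, $X\to\G Y_0$ is therefore a group completion.

It remains to identify $\G Y_0$ with $\Om^\infty F(X)$. The cofibre of $\Om B\ES\to Y_0$ in $E_\infty$-spaces is the bar construction $B(Y_0,\Om B\ES,*)$. Its map to $Y$ lies over the connected space $B\ES$ and is the identity on the fibre $Y_0$, so it is an equivalence. Passing to spectra, we get a cofibre sequence $K\to\G Y_0\to\G Y$ which maps to $K\to0\to\Si K$. Thus $\G Y_0$ is the fibre of $\G Y\to\Si K$.
\end{proof}

\section{Comparison of the structures}\label{comp}

Theorem \ref{main} is the combination of Theorem \ref{gc} with the four theorems of this section. In \ref{eqsec} and \ref{unisec} we assume that $\OO$ has homological stability.

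\subsection{Equivalence}\label{eqsec}

\begin{thm}\label{equiv}
There is a natural equivalence $E(X)\simeq F(X)$ taking $\phi$ to $\psi$.
\end{thm}

\begin{proof}
By Propositions \ref{till} and \ref{adj}, the two projections of $\OO(0)\x X$ give natural maps
\[E(X)\simeq F(\OO(0)\x X)/K\rar \big(K\oplus F(X)\big)/K\longleftarrow F(X).\]
A product of group completions is a group completion, by the K\"unneth theorem. So Theorem \ref{gc} shows that $F$ preserves products, and the first arrow is an equivalence. The second arrow is induced by the inclusion of a summand. It is an equivalence because the first component of $K\to K\oplus F(X)$ is the identity. Both $\phi(x)$ and $\psi(x)$ map to the class of $(\psi(u),\psi(x))=(0,\psi(x))$.
\end{proof}

\begin{thm}\label{recog}
$F$ and $R$ are inverse equivalences between grouplike $\OO$-algebras and $\Sp_{K/}$.
\end{thm}

\begin{proof}
The functor $R$ takes grouplike values and detects equivalences, by Proposition \ref{adj}(1). The unit is an equivalence on grouplike algebras, by Theorem \ref{gc}. The triangle identity then shows that the counit is an equivalence.
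\end{proof}

\subsection{Uniqueness}\label{unisec}

A \emph{machine} is a functor $L:\Alg\to\Sp$ with a natural transformation of pointed spaces $\iota:X\to\Om^\infty L(X)$ which is a group completion for every $X$. A map of machines is a natural transformation together with a homotopy making it compatible with $\iota$. Every such map is an equivalence, so the machines form a space.

\begin{thm}\label{unique}
The space of machines is contractible.
\end{thm}

\begin{proof}
Let $(L,\iota)$ be a machine. Both $\Om^\infty L(X)$ and $\Om^\infty L(RFX)$ are group completions of $X$, so $L$ inverts the unit $X\to RFX$. Thus $L$ factors uniquely through the localization $F$ \cite[Proposition 5.2.7.12]{HTT}, say as $L'F$. By adjunction, $\iota$ amounts to a natural transformation $U\to\Om^\infty L'$, where $U:\Sp_{K/}\to\Spc_*$ is the functor $V\mapsto\Om^\infty V$. This transformation is an equivalence.

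Hence the space of machines is a union of components of the space of $E_\infty$-monoid structures on the object $U$ of $\Fun(\Sp_{K/},\Spc_*)$. It is nonempty, since it contains $(F,\psi)$. So it suffices to show that this space of structures is contractible.

Consider the functor
\[y:(\Sp)^{op}\rar\Fun(\Sp_{K/},\Spc_*),\qquad y(P)(V)=\Map(P,V).\]
It preserves finite products, and $U$ is its value at the sphere spectrum. As an unpointed functor, $y(P)$ is corepresented by $K\oplus P$, and its basepoint comes from the projection to $K$. By the Yoneda lemma,
\[\Map(y(P),y(P'))\simeq\hofib\big(\Map(P',K\oplus P)\to\Map(P',K)\big)\simeq\Map(P',P).\]
So $y$ is fully faithful. The $E_\infty$-monoid structures on $U$ are therefore those on the sphere spectrum in $(\Sp)^{op}$. In an $\infty$-category whose finite products and coproducts agree, every object has a contractible space of such structures \cite[Proposition 2.3]{GGN}.
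\end{proof}

\subsection{Necessity of homological stability}

We now reverse the filtration argument which is applied to free algebras in \cite{T,BBPTY}.

\begin{thm}\label{nec}
If $\psi$ is a group completion for every algebra, then $\OO$ has homological stability.
\end{thm}

\begin{proof}
Use the model of Section \ref{tillsec}, and let $Z$ be a connected pointed space. Then $\pi_0MZ=A$, and $\Ga Z\simeq\Om^\infty\Si^\infty Z$ by \cite{BE}. Consider the maps of algebras
\[MZ\xrightarrow{\ \alpha\ }\OO(0)\x\Ga Z\xrightarrow{\ \psi\x 1\ }R(K)\x\pi^*\Om^\infty\Si^\infty Z=R(K\oplus\Si^\infty Z),\]
where $\alpha$ is induced by $Z\to*$ and by $\pi$. By adjunction $F(MZ)=K\oplus\Si^\infty Z$. The composite is the unit $\psi$ of $MZ$, because the two agree on $Z$. So the composite and the second map are group completions, and $\alpha$ induces an isomorphism on $H_*(-)[A^{-1}]$.

Write $\tilde h=\tilde H_*(-)[A^{-1}]$. Let $C(k)$ be the mapping cone of the map $\OO(k)\to\OO(0)\x\Ga(k)$ given by inserting $u$ and by $\pi$. We must show that $\tilde h(C(k))=0$ for all $k$. The filtrations of $MZ$ and $\Ga Z$ by arity give a filtration of the mapping cone of $\alpha$. It is preserved by $\OO(1)$, and its quotients are
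\[Q_k=C(k)\wedge_{\Si_k}Z^{\wedge k}.\]

Suppose that $n$ is minimal with $\tilde h(C(n))\ne0$, and that $\tilde h_s(C(n))\neq0$. Then $n\ge1$. Take $Z$ to be a wedge of $n$ spheres of dimension $m>s+1$. For $k<n$ we have $\tilde h(Q_k)=0$, by the homotopy orbit spectral sequence. For $k>n$, $Q_k$ has no reduced homology below degree $(n+1)m$, which exceeds $nm+s+1$. Finally, $Q_n$ has $\Si^{nm}C(n)$ as a wedge summand. So $\tilde h_{nm+s}$ of the cone of $\alpha$ is nonzero, a contradiction.
\end{proof}

\section{The manifold operads}\label{mfdsec}

\subsection{Construction of the operads}

Let $1\le p\le q$ and $d=p+q$. Let $\te:B_\te\to BO(d)$ be the $p$-connected cover. Its fibre $\Theta$ has $\pi_i\Theta=0$ for $i\ge p$. So if a pair $(W,W_0)$ is $(p-1)$-connected, the space of extensions to $W$ of a $\te$-structure on $W_0$ is empty or contractible. A \emph{$\te$-embedding} is a codimension 0 embedding together with a homotopy from the $\te$-structure of the source to the pulled back one. We smooth corners without comment.

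Fix a $\te$-structure on $D^d$. Its boundary $S^{d-1}$ is an object of the symmetric monoidal cobordism category $\Cob_\te$ of \cite{GMTW}. Following \cite{BBPTY,KK}, we take a suboperad of its endomorphism operad: $\W^{p,q}(k)$ consists of the cobordisms from $k$ spheres to one sphere which become diffeomorphic to some $W_{g,1}$, relative to the boundary, when the incoming spheres are filled with discs.

Thus $\W^{p,q}(0)\simeq\coprod_gB\Dif(W_{g,1})$, and $\W^{p,q}(k)$ is the moduli space of these manifolds with a $\te$-embedding of $k$ discs. The space of such embeddings is connected, as $B_\te$ is simply connected. So $\pi_0\W^{p,q}(k)=\N$, and the operations of genus 0 give a multiplication.

\subsection{The Thom spectrum}

In this subsection $\te$ may be any tangential structure. Let $\W$ be a suboperad of an endomorphism operad in $\Cob_\te$, and suppose that it has homological stability. Normalize the Pontryagin--Thom map $\W(0)\to\Om^\infty MT\te$ so that it sends $u$ to $0$. The \emph{stable homology} of $\W(0)$ is the summand of $H_*(\W(0))[A^{-1}]$ belonging to the identity component.

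\begin{prop}\label{thom}
There is a map of spectra $E(\W(0))\to MT\te$ whose composite with $\phi$ is the Pontryagin--Thom map. If the latter identifies the stable homology with $H_*(\Om_0^\infty MT\te)$, then this map of spectra is an isomorphism on $\pi_i$ for $i\ge1$.
\end{prop}

\begin{proof}
The inclusion of $\W$ extends to a symmetric monoidal functor $\ES\to\Cob_\te$. The equivalence $B\Cob_\te\simeq\Om^{\infty-1}MT\te$ of \cite{GMTW} is an equivalence of infinite loop spaces \cite{Ng}. So we obtain a map of spectra $K\to MT\te$.

The Pontryagin--Thom map regards a morphism out of the empty manifold as a path in $B\Cob_\te$. By Proposition \ref{adj}(3) it is thus the composite of $\psi$ with $\Om^\infty K\to\Om^\infty MT\te$. Theorem \ref{equiv} gives the first statement. Under the hypothesis of the second, Theorem \ref{gc} shows that $\Om_0^\infty K\to\Om_0^\infty MT\te$ is a homology equivalence of simple spaces.
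\end{proof}

The hypothesis is the identification about which the question of \cite[Section 7]{BBPTY} is asked, so the answer to that question is yes. For $\W^{n,n}$ the hypothesis holds by \cite{MW} when $n=1$, by \cite{GRW17} when $n=2$, and by \cite{GRW14} when $n\ge3$. To prove Theorem \ref{manifolds} it only remains to show the following.

\begin{thm}\label{stab}
If $p<q\le2p-2$, then $\W^{p,q}$ has homological stability.
\end{thm}

\subsection{Resolution by handles}

Assume from now on that $p<q\le 2p-2$, so that $p\ge3$. As in \cite{GRW17}, we resolve moduli spaces by embedded handles, in infinite genus. Here handles of index $p$ will be resolved by handles of index $q$ and conversely, with a gain of one homological degree at each step.

Fix disjoint discs $D_-,D_+\subset S^{d-1}$. Let $W\bcs W'$ be the result of gluing $D_+\subset\partial W$ to $D_-\subset\partial W'$. A $\te$-manifold $W$ with boundary $S^{d-1}$ is \emph{stably standard} if $W\bcs W_{a,1}\cong W_{b,1}$ relative to the boundary for some $a,b$.

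For $j\in\{0,\dots,p\}\cup\{q\}$, define
\[j'=j+1\ \text{ if } j<p,\qquad p'=q,\qquad q'=p.\]
Let $N$ be obtained from $D^d$ by attaching $k\ge0$ trivial $j$-handles away from $D_-$. So $N$ is a boundary connected sum of $k$ copies of $S^j\x D^{d-j}$ if $j>0$, and has $k$ extra disc components if $j=0$. Form $N'$ from $N$ by attaching $k$ handles $D^{j'}\x D^{d-j'}$ as follows.
\begin{itemize}
\item If $j<p$, they cancel the $j$-handles, and $N'\cong D^d$.
\item If $j=p$ or $q$, they are attached along the belt spheres, and $N'\cong W_{k,1}$.
\end{itemize}
A \emph{$j$-model} is such an $N$ with a $\te$-structure, standard on $D_-$, which extends to some such $N'$. We fix an extension. For $j=p,q$ one always exists, since the structure on $N$ is unique up to homotopy.

We consider $\te$-embeddings $e:N\to W$ which are the identity on $D_-$ and otherwise land in the interior. Call $e$ \emph{admissible} if it is split injective on $H_p$ and $H_q$. Take the moduli space of pairs $(W,e)$ with $W$ stably standard and $e$ admissible, and let $\X(N)$ be its telescope under $-\bcs W_{1,1}$. This makes sense for any compact $\te$-manifold $N$ with $D_-$ in its boundary. Forgetting $e$ gives a map to $\X=\X(D^d)$, whose relative homology we denote by $H_*(\X,\X(N))$.

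For the $0$-model with $k$ extra discs, $H_*(\X(N))\to H_*(\X)$ is the map
\[H_*(\W^{p,q}(k))[A^{-1}]\rar H_*(\W^{p,q}(0))[A^{-1}].\]
So it is enough to show that $H_*(\X,\X(N))=0$ for all models.

\vs

Fix a $j$-model $N$. For $t\in\inte D^{d-j'}$, let $c_t\subset N'$ be the union of the $k$ discs $D^{j'}\x\{t\}$. For a finite set $T$ of such parameters, let $N_T\subset N'$ be the union of $N$ with thin disjoint handles around the $c_t$, $t\in T$.

Given $(W,e)$, put $W_\infty=W\bcs W_{1,1}\bcs W_{1,1}\bcs\cdots$, and let $C$ be the closure of $W_\infty\setminus e(N)$. A \emph{system} with parameter $t$ consists of
\begin{enumerate}
\item[(a)] a neat embedding $f:c_t\to C$;
\item[(b)] an isomorphism $TN'|_{c_t}\cong f^*TC$ extending $Df$, which we call the framing;
\item[(c)] a homotopy between the two resulting $\te$-structures on $TN'|_{c_t}$.
\end{enumerate}
All three are required to agree on $\partial c_t$ with the data given by $e$. When $j'\ge p$, a homotopy (c) exists for any (a) and (b), because $\pi_{j'}\Theta=0$.

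Disjoint systems indexed by $T$ thicken to a $\te$-embedding of $N_T$, uniquely up to contractible choice. Let $\V_T$ be the space of those $T$-tuples of disjoint systems for which this embedding is admissible. Let $\X_T\to\X(N)$ be the associated fibration with fibres $\V_T$, so that $\X_T\simeq\X(N_T)$ over $\X$. For $T'\subset T$ the inclusion $N_{T'}\subset N_T$ is split injective on $H_p$ and $H_q$. So forgetting systems makes $\X_T$ a contravariant functor on the discrete poset of nonempty finite sets $T$.

\begin{claim}\label{cut}
For each nonempty $T$ there is a $j'$-model $N''$ with $k(|T|-1)$ handles such that $H_*(\X,\X_T)\cong H_*(\X,\X(N''))$.
\end{claim}

\begin{claim}\label{res}
The map $\hocolim_T\X_T\to\X(N)$ is a weak equivalence.
\end{claim}

\begin{proof}[Proof of Theorem \ref{stab}]
Let $m_j\in\{-1,0,1,\dots,\infty\}$ be the supremum of the $m$ such that $H_s(\X,\X(N))=0$ for all $s\le m$ and all $j$-models $N$. The poset of the sets $T$ is contractible, so Claim \ref{res} gives a spectral sequence
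\[E^1_{r,s}=\bigoplus_{|T|=r+1}H_s(\X,\X_T)\ \Longrightarrow\ H_{r+s}(\X,\X(N)).\]
By Claim \ref{cut}, $E^1_{r,s}$ vanishes if $s\le m_{j'}$. It also vanishes if $r=0$, since then $N''=D^d$. Hence $m_j\ge m_{j'}+1$. In particular $m_p\ge m_q+1\ge m_p+2$, so $m_p=\infty$. Descending from $p$, we get $m_0=\infty$.
\end{proof}

\begin{proof}[Proof of Claim \ref{cut}]
Choose $t\in T$, and join it to the other points of $T$ by arcs which meet only at $t$. Slide the other handles over those of $c_t$ along the strips $D^{j'}\x(\text{arc})$. They become trivial, and the strips provide cancelling handles for them inside $N'$. As $N_{\{t\}}\cong N'$, we get $N_T\cong N'\bcs N''$ for a $j'$-model $N''$ with $k(|T|-1)$ handles.

Gluing on $N'$ gives a map $\X(N'')\to\X(N'\bcs N'')$. By isotopy extension it is an equivalence, with inverse given by removing the image of $N'$. Indeed, the complement $W'$ of $N'$ in $W$ is stably standard, since $N'\bcs W'\cong W$. Admissibility is preserved in both directions, since $H_i(W)=H_i(N')\oplus H_i(W')$ for $i=p,q$.

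This equivalence lies over the map $N'\bcs-:\X\to\X$. The latter is a homology equivalence, because $N'$ is $D^d$ or $W_{k,1}$ and $\bcs$ is homotopy commutative.
\end{proof}

\subsection{Contractibility}

Fix $(W,e)$. Let $\Lambda$ be the abstract simplicial complex whose simplices are the points of the spaces $\V_T$. Disjointness and admissibility are open conditions. By Lemma A in the appendix, Claim \ref{res} therefore follows from the next statement.

\begin{prop}\label{links}
Let $\s$ be a simplex of $\Lambda$, or empty. Then $\Lk\s$ is contractible, where $\Lk\emptyset=\Lambda$.
\end{prop}

A \emph{push-off} of a system is a nearby parallel copy, with a nearby parameter. It is disjoint from the original. By the discs of a system we mean the $k$ components of its image.

\begin{lem}\label{exist}
There is a system disjoint from all systems of $\s$.
\end{lem}

\begin{proof}
If $\s\ne\emptyset$, take a push-off of one of its vertices. So let $\s=\emptyset$. Up to homotopy, $W_\infty$ is obtained from $C$ by attaching $k$ cells of dimension $d-j$.

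Suppose first that $j\ne p$, so that $j'\le p$. Then $C$ is $(p-1)$-connected. This is clear for $j<p$. For $j=q$, the space $C$ is $(p-2)$-connected, and hence simply connected. The map $H_p(W_\infty)\to H_p(W_\infty,C)=\Z^k$ is onto by admissibility and Poincar\'e duality, so $H_{p-1}(C)=0$ as well.

The spheres $e(\partial c_t)$ are thus nullhomotopic in $C$. As $2j'<d$, they bound disjoint embedded discs. The obstruction to finding (b) and (c) on a disc lies in $\pi_{j'}(B_\te\x_{BO(d)}BO(d-j'))$. This group vanishes, because both $B_\te$ and $O(d)/O(d-j')$ are $j'$-connected.

Now let $j=p$. The image of $e$ lies in some $W_{b,1}\subset W_\infty$. By admissibility, the $k$ core $p$-spheres of $e(N)$ have dual classes in $H_q(W_{b,1})$. Represent these by disjoint spheres with trivial normal bundles, by taking connected sums of parallel copies of the standard $q$-spheres. The Whitney trick applies, since $p,q\ge3$. So we may assume that the $i$th sphere meets $e(N)$ only in the fibre $\{t\}\x D^q$ of the $i$th summand. Removing these fibres leaves the required discs. The framing extends because the spheres have trivial normal bundles.
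\end{proof}

Suppose that $j'\in\{p,q\}$. To \emph{tube} a system, choose $k$ summands $W_{1,1}$ of $W_\infty$ lying beyond everything constructed so far. Form the connected sum of the $i$th disc with the $j'$-sphere of the $i$th summand, along an arc which misses all other discs and spheres under consideration. Such arcs exist by general position, provided the disc is transverse to the others. The framing extends, so the result is a system. The other sphere of the $i$th summand is a \emph{dual sphere} for the $i$th disc: it has trivial normal bundle, meets that disc transversally in one point, and misses all other discs. For $j'<p$ we let tubing do nothing.

\begin{lem}\label{dual}
Let $\rho$ be a simplex or empty, and let $w$ be a system disjoint from $\rho$. If $j'\ge p$, suppose that the discs of $w$ have dual spheres in $C$ which miss $\rho$. Then $\rho\cup\{w\}$ is a simplex.
\end{lem}

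\begin{proof}
Write $N_\rho\subset N_{\rho\cup w}$ for the two thickenings. If $j'<p$, or if $j=p-1$ and $\rho=\emptyset$, then $N_{\rho\cup w}$ has no homology in degrees $p$ and $q$. Otherwise $N_{\rho\cup w}$ is homotopy equivalent to the wedge of $N_\rho$ with $k$ spheres of dimension $j'$. Intersection with the dual spheres gives a map $H_{j'}(W_\infty)\to\Z^k$. It vanishes on $H_{j'}(N_\rho)$ and is an isomorphism on the new summand. Together with a retraction onto $H_{j'}(N_\rho)$, it shows that $H_{j'}(N_{\rho\cup w})\to H_{j'}(W_\infty)$ is split injective.
\end{proof}

The next lemma is a form of Norman's trick \cite{No} for intersections of positive dimension. It is where we need the full inequality $q\le2p-2$.

\begin{lem}\label{norman}
Let $j'=q$. Let $v,w_1,\dots,w_m$ be systems with distinct parameters, in general position and disjoint from $\s$. Suppose that the discs of the $w_i$ have pairwise disjoint dual spheres, each missing all other discs of $\s,v,w_1,\dots,w_m$. Then there is a system disjoint from $\s$ and from all the $w_i$.
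\end{lem}

\begin{proof}
Let $D$ be a disc of some $w_i$, with dual sphere $S$ meeting it at $x$. We remove the intersections of $v$ with $D$, changing $v$ only away from $\s$, the other discs of the $w_i$ and their dual spheres. Repeating this for each $D$ proves the lemma.

Let $Z=v\cap D$, and let $Y$ be the intersection of $D$ with the other discs of the $w_i$. Both are finite unions of closed $(q-p)$-manifolds in $\inte D$. They are disjoint, since $q<2p$ rules out triple points. Identify $\inte D$ with $\RR^q$. The lines joining a point of $Z$ to a point of $Y\cup\{x\}$ sweep out a set of dimension at most $2(q-p)+1<q$. Shrinking $Z$ linearly towards a point outside this set is an isotopy, in the complement of $Y\cup\{x\}$, into a small ball. By isotopy extension, $Z$ lies in the interior of a closed $q$-ball $Q\subset\inte D\setminus(Y\cup\{x\})$.

As $\inte D\setminus Y$ is connected, $Q$ and $x$ lie in an open ball $O$ whose closure is contained in $\inte D\setminus Y$. Choose a tubular neighbourhood $O\x D^p$ which meets $v$ in $Z\x D^p$, meets $S$ in $\{x\}\x D^p$, and misses all other discs and dual spheres. For a small ball $Q'\subset O\setminus Q$ around $x$, the product $Q'\x D^p$ extends to a tubular neighbourhood $Q'\x S^p$ of $S$. We may assume that its remaining part $Q'\x(S^p\setminus D^p)$ misses $O\x D^p$, all discs and all other dual spheres.

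Use polar coordinates $O\x(D^p\setminus0)=O\x(0,1]\x S^{p-1}$. Choose a U-shaped tube $Q\x[0,1]\to O\x(0,1]$ which runs from $Q\x\{1\}$ to $Q'\x\{1\}$ and is vertical near its ends. Take its product with $S^{p-1}$, and close off the second end with $Q'\x(S^p\setminus\inte D^p)$. This gives an embedding
\[\kappa:Q\x D^p\cong (Q\x[0,1]\x S^{p-1})\cup(Q\x D^p)\rar C\]
which is the inclusion near $Q\x\partial D^p$. Its image misses $D$, and it misses the part of $v$ outside $Z\x D^p$. Replace $Z\x D^p\subset v$ by its image under $\kappa$, and carry the framing along by $D\kappa$. The result is a system disjoint from $D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{links}]
Let $\Lambda_0\subset\Lk\s$ be a finite subcomplex, possibly empty, with vertices $v_1,\dots,v_m$. We deform it into the star of a vertex of $\Lk\s$.

Choose a system $v$ disjoint from $\s$ by Lemma \ref{exist}, and choose close push-offs of the $v_i$. We may assume that these $m+1$ systems have new, distinct parameters, and that they are in general position with respect to each other and to each $v_i$. Tube the push-offs to obtain systems $w_1,\dots,w_m$.

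For a simplex $\tau$ of $\Lambda_0$, put $\tau'=\{w_i\mid v_i\in\tau\}$. The systems in $\s\cup\tau\cup\tau'$ are pairwise disjoint. Adding the $w_i$ one at a time, Lemma \ref{dual} shows that they form a simplex. So the inclusion of $\Lambda_0$ in $\Lk\s$ is homotopic to the simplicial map $v_i\mapsto w_i$.

There is a system disjoint from $\s$ and from all the $w_i$. If $j'\le p$, then $v$ is one by general position, and if $j'=q$ we apply Lemma \ref{norman}. Tube this system and call the result $w$. By Lemma \ref{dual}, $\s\cup\{w\}$ and all the sets $\s\cup\tau'\cup\{w\}$ are simplices. So $w$ is a vertex of $\Lk\s$ whose star contains the deformed subcomplex. Thus $\Lk\s$ is nonempty and all its homotopy groups vanish.
\end{proof}

This proves Claim \ref{res}, and with it Theorems \ref{stab} and \ref{manifolds}.

\section*{Appendix}

We prove the criterion used to pass from $\Lambda$ to the spaces $\V_T$. The idea of comparing a space of simplices with its discrete version in this way is taken from \cite[Section 5]{GRW18}.

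Suppose given a set of parameters and a space $\V_t$ for each of them. For each nonempty finite set $T$ of parameters, let $\V_T\subset\prod_{t\in T}\V_t$ be an open subset. Assume that $\V_{\{t\}}=\V_t$ and that these subsets are preserved by the projections. Let $\Lambda$ be the abstract simplicial complex whose simplices are the points of the $\V_T$.

\begin{lemA}
If $\Lambda$ and the links of all its simplices are contractible, then $\hocolim_T\V_T$ is weakly contractible.
\end{lemA}

\begin{proof}
Let $\PP=\coprod_T\V_T$ be the topological poset of simplices, so that $B\PP=\hocolim_T\V_T$. Let $\PP^\delta$ be the same poset made discrete; then $B\PP^\delta\cong|\Lambda|$ is contractible. Let $\QQ\subset\PP\x\PP^\delta$ consist of the pairs $(\s,\tau)$ with $\tau\in\Lk\s$. Then
\[B\QQ\simeq\hocolim_T\ \hocolim_{\tau}\ U_{T,\tau},\qquad U_{T,\tau}=\{\s\in\V_T\mid\tau\in\Lk\s\}.\]

A space is the homotopy colimit of a diagram of open subsets if, for each point, the indices of the subsets containing it form a weakly contractible category \cite[Theorem A.3.1]{HA}. The sets $U_{T,\tau}$ are open in $\V_T$, and for a point $\s$ this category is the poset of simplices of $\Lk\s$. So the projection $B\QQ\to B\PP$ is a weak equivalence.

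The inclusions $\s\subset\s\cup\tau\supset\tau$ give a homotopy from this projection to a map which factors through $B\PP^\delta$. Hence $B\PP$ is weakly contractible.
\end{proof}

\end{document}
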